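\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Alc}{\mathfrak{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\on}{\operatorname}
\newcommand{\ad}{\on{ad}}
\newcommand{\gr}{\on{gr}}
\newcommand{\codim}{\on{codim}}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{The facets of the twisted Horn polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

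\begin{abstract}
Let $K$ be a compact, simply connected Lie group. Meinrenken showed that the tuples of twisted conjugacy classes of $K$ whose product contains the identity form a convex polytope, and asked for its inequalities. We determine all facets of this polytope, for every $K$, any number of factors and arbitrary automorphisms. The answer involves counts of equivariant sections of flag bundles, which we compute from the root system by a twisted version of quantum Schubert calculus.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a compact, simply connected Lie group, with complexification $G$. The multiplicative Horn problem asks which conjugacy classes of $K$ contain elements $x_1,\ldots,x_r$ with product $1$. By Meinrenken--Woodward \cite{MW}, the solutions form a convex polytope in a product of alcoves. Inequalities for this polytope, indexed by Gromov--Witten invariants of the varieties $G/P$, were found by Agnihotri--Woodward \cite{AW} and Belkale \cite{Be} for $\on{SU}(n)$, and by Teleman--Woodward \cite{TW} in general. Belkale--Kumar \cite{BK} and Ressayre \cite{R2} shortened the list, and Belkale--Kumar proved that the shorter list is irredundant.

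Now let $\kappa_1,\ldots,\kappa_r$ be diagram automorphisms of $K$ with $\kappa_1\cdots\kappa_r=1$, and let $\Gamma$ be the group they generate. For $\kappa\in\Gamma$, the $K$-conjugacy classes in the component $K\kappa$ of $K\rtimes\Gamma$ are the \emph{$\kappa$-twisted conjugacy classes}. They are the classes $\Co^{(\kappa)}_\xi$ of the elements $\exp(\xi)\kappa$, where $\xi$ ranges over an alcove $\Alc^{(\kappa)}$ in the fixed subspace $\ft^\kappa$ of the Cartan subalgebra. Put $\Alc=\prod_i\Alc^{(\kappa_i)}$ and
\[
\Delta=\{\xi\in\Alc\mid \exists\, x_i\in\Co^{(\kappa_i)}_{\xi_i}\colon\ x_1\cdots x_r=1\}.
\]
Meinrenken \cite[Theorem 1.1]{M} proved that $\Delta$ is a convex polytope. He computed it for $K=\on{SU}(3)$, $r=3$, and posed the problem of finding its inequalities in general. In this paper we solve the problem, with no redundant inequalities.

The cases $r\le2$ are trivial, and a $\Gamma$-stable product decomposition of $K$ decomposes $\Delta$ as a product. We therefore assume that $r\ge3$ and that $\Gamma$ permutes the simple factors of $K$ transitively.

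A $\Gamma$-orbit $O$ of simple roots defines a grading $\g=\bigoplus\g_j$ of the Lie algebra of $G$, in which the simple roots in $O$ have degree $1$ and the others have degree $0$. Let $P\supseteq B$ be the parabolic subgroup with Lie algebra $\g_{\ge0}$, and $\varpi_O$ the sum of the fundamental weights belonging to $O$. The roots of $\g_j$ add up to a multiple $n_j\varpi_O$. A \emph{maximal type} is a tuple $\tau=(P,d;w_1,\ldots,w_r)$ with $d\in\Z$ and $w_i\in W^{\kappa_i}/W_P^{\kappa_i}$, where $W,W_P$ are the Weyl groups. With $\n$ the nilradical of the Lie algebra of $B$, define
\begin{align}
\psi_\tau(\xi)&=\sum_{i=1}^r\la w_i\varpi_O,\xi_i\ra-d,\notag\\
\chi_j(\tau)&=n_jd+\dim\g_j-\sum_{i=1}^r\Big(\frac{\dim\g_j-\dim\g_j^{\kappa_i}}{2}+\dim(\g_j^{\kappa_i}\cap w_i^{-1}\n)\Big).\label{eq:chi}
\end{align}
Let $\Sigma\to\PP^1$ be a $\Gamma$-cover with local monodromies $\kappa_i$ at points $p_i\in\Sigma$. Let $N(\tau)$ be the number of $\Gamma$-invariant sections of $E/P$ of degree $d$ that lie, at $p_i$, in a general translate of the Schubert cell $w_i$ of $(G/P)^{\kappa_i}$. Here $E$ is a general deformation of the $\Gamma$-equivariant bundle $\Sigma\times G$, and $N(\tau)=0$ if there are infinitely many such sections. Details are given in Section \ref{sec:bundles}.

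\begin{theorem}\label{th:main}
The polytope $\Delta$ has non-empty interior in $\Alc$. Moreover:
\begin{enumerate}
\item[(a)] A point $\xi\in\Alc$ lies in $\Delta$ if and only if $\psi_\tau(\xi)\le0$ for all maximal types $\tau$ such that
\begin{equation}\label{eq:cond}
N(\tau)=1\quad\text{and}\quad \chi_j(\tau)=0\ \text{ for all }j\ge1.
\end{equation}
\item[(b)] The map $\tau\mapsto\Delta\cap\psi_\tau^{-1}(0)$ is a bijection from these types onto the facets of $\Delta$ that meet the interior of $\Alc$.
\item[(c)] Every facet of $\Alc$ contains a facet of $\Delta$, except when $K=\on{SU}(2)$ and $r=3$, in which case none does.
\end{enumerate}
\end{theorem}

The curve $\Sigma$ may have positive genus, so the $N(\tau)$ need not count rational curves. They can nevertheless be computed from the root system. Write $X=G/P$, let $[w]\in H^*(X^\kappa)$ be the class of the Schubert variety labeled by $w$, and let $w_0$ be the longest element of $W$.

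\begin{theorem}\label{th:calculus}
There is an associative product $\star$ on $\bigoplus_{\kappa\in\Gamma}H^*(X^\kappa,\Q)[q]$ such that $N(\tau)$ is the coefficient of $q^d[w_0w_r]$ in $[w_1]\star\cdots\star[w_{r-1}]$. If $K$ is simple, the product is determined by the Chevalley formula of Proposition \ref{prop:chevalley}, the comparison formula of Proposition \ref{prop:comparison} and, for triality, the identity \eqref{eq:triality}.
\end{theorem}

The non-simple case reduces to the simple one (Remark \ref{rem:nonsimple}). In Section \ref{sec:examples} we recover Meinrenken's example, and show that three inequalities describe the polytope for three triality-twisted classes of $\on{Spin}(8)$.

For $\Gamma=1$, parts (a) and (b) of Theorem \ref{th:main} are the theorems of \cite{BK}, and the conditions $\chi_j=0$ express the Levi-movability of \cite{BK,R2}. We follow the overall plan of the untwisted theory. In particular, the use of the canonical reduction to obtain $N=1$ goes back to Belkale \cite{Be}, and the use of birationality to obtain facets to Ressayre \cite{R1}. Our proof of irredundancy differs from that of \cite{BK} in needing only rational sections of line bundles, so that the problem for the Levi subgroup does not enter. The moduli stacks that we use were studied by Heinloth \cite{H1,H2} and Hong--Kumar \cite{HK}. Balaji--Pandey \cite{BP} give Gromov--Witten criteria for the existence of stable parahoric torsors in the generically split case, which corresponds to $\Gamma=1$.

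\section{Twisted bundles}\label{sec:bundles}

\subsection{Diagram automorphisms}
We first collect some standard facts; see \cite{St}, \cite[Chapter 8]{Kac} and \cite[Section 2]{M}. Let $T\subseteq B\subseteq G$ be the maximal torus and Borel subgroup used to define diagram automorphisms. We identify the Lie algebra $\ft$ of $T\cap K$ with the real span of the coroots, so that $\exp$ has kernel the coroot lattice $\Lambda$. The cocharacter given by $\nu\in\Lambda$ is written $y\mapsto y^\nu$. We use the inner product $(\nu,\nu')=\sum_\alpha\la\alpha,\nu\ra\la\alpha,\nu'\ra$, summed over all roots.

Let $\kappa$ be a diagram automorphism of order $m$. The group $G^\kappa$ is connected and reductive, with Borel subgroup $B^\kappa$, maximal torus $T^\kappa$ and Weyl group $W^\kappa$. The centralizer of $T^\kappa$ in $G$ is $T$. We write $\ell$ for the length function of $W^\kappa$, and choose representatives $\dot w\in G^\kappa$. If $P\supseteq B$ is $\kappa$-stable, then $(G/P)^\kappa=G^\kappa/P^\kappa$, with Schubert cells $B^\kappa wP/P$ for $w\in W^\kappa/W^\kappa_P$.

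An \emph{affine root} is a function $a=\alpha+t$ on $\ft^\kappa$, where $t\in\frac1m\Z$ and $\alpha$ is a non-zero weight of $T^\kappa$ on the $e^{2\pi\sqrt{-1}\,t}$-eigenspace of $\kappa$ in $\g$. The weight space is a line $\C Z_a$, and $Z_{\pm a}$ generate a copy of $\mathfrak{sl}_2$ with coroot $\alpha^\vee\in\ft^\kappa$. The only affine roots proportional to $a$ are $\pm a$. Their zero sets divide $\ft^\kappa$ into alcoves, and $\Alc^{(\kappa)}$ is the closed dominant alcove containing $0$. The complexified centralizer of $\exp(\xi)\kappa$ has Lie algebra spanned by $\ft^\kappa$ and the $Z_a$ with $a(\xi)=0$.

The twisted loop group consists of the meromorphic germs $g(y)$ with $g(e^{2\pi\sqrt{-1}/m}y)=\kappa(g(y))$. Its real root vectors are the $y^{mt}Z_a$. The \emph{Iwahori subgroup} $I$ consists of the regular germs with $g(0)\in B$; its real roots are the affine roots that are non-negative on $\Alc^{(\kappa)}$.

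\begin{remark}
In \cite{M} one assumes $\kappa_r\cdots\kappa_1=1$ and solves $g_1\cdots g_r=1$ with $g_i\kappa_i\in\Co^{(\kappa_i)}_{\xi_i}$. Put $\sigma_i=(\kappa_{i-1}\cdots\kappa_1)^{-1}$ and $x_i=\sigma_i g_i\kappa_i\sigma_i^{-1}=\sigma_ig_i\sigma_{i+1}^{-1}$. Then $x_1\cdots x_r=g_1\cdots g_r$. So the substitution $(\kappa_i,\xi_i)\mapsto(\sigma_i\kappa_i\sigma_i^{-1},\sigma_i\xi_i)$ turns that convention into ours. Arbitrary automorphisms reduce to diagram automorphisms by \cite[Example 2.1]{M}.
\end{remark}

\subsection{The moduli stack}\label{subsec:stack}
Choose distinct points $z_1,\ldots,z_r\in\PP^1$ and standard generators $c_1,\ldots,c_r$, with product $1$, of the fundamental group of their complement. The homomorphism $c_i\mapsto\kappa_i$ defines a connected $\Gamma$-cover $\Sigma\to\PP^1$. It has a distinguished point $p_i$ over $z_i$, with stabilizer $\la\kappa_i\ra$ of order $m_i$. We choose a coordinate $y$ at $p_i$ in which $\kappa_i$ is the rotation by $2\pi/m_i$.

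A \emph{twisted bundle} is a principal $G$-bundle $E\to\Sigma$ with a lift of the $\Gamma$-action satisfying $\gamma(eg)=\gamma(e)\gamma(g)$, together with a \emph{flag} at each $p_i$, that is, a $B^{\kappa_i}$-orbit $F_i$ of $\kappa_i$-fixed points in $E_{p_i}$. An \emph{adapted frame} at $p_i$ is a $\kappa_i$-equivariant local section through $F_i$. Adapted frames exist, and are unique up to the Iwahori subgroup.

Thus twisted bundles are the torsors under a parahoric Bruhat--Tits group scheme on $\PP^1$. We use the following results of Heinloth \cite[Proposition 1, Theorems 2 and 3]{H1}. For a parahoric group scheme with simply connected semisimple generic fiber on a complex projective curve, the stack of torsors is smooth and connected. If the generic fiber is also absolutely simple, the Picard group of the stack is an extension of $\Z$ by the product of the character groups of the fibers.

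Let $\Gamma'$ be the stabilizer of a simple factor of $G$. Passing to that factor describes twisted bundles as torsors on $\Sigma/\Gamma'$ with absolutely simple generic fiber. Hence the stack $\M$ of twisted bundles is smooth and connected, and
\begin{equation}\label{eq:pic}
\dim\on{Pic}(\M)_\Q=1+\textstyle\sum_i\dim\ft^{\kappa_i}.
\end{equation}
The word \emph{general} will mean outside a countable union of nowhere dense closed substacks.

Let $V$ be the vector bundle on $\PP^1$ of invariant sections of $\ad E$ whose value at $p_i$, in an adapted frame, lies in $\mathfrak b$. The infinitesimal automorphisms and deformations of $E$ are $H^0(V)$ and $H^1(V)$.

The same definitions apply to the Levi subgroup $L\supseteq T$ of a $\Gamma$-stable parabolic $P\supseteq B$. For a twisted $L$-bundle $E_L$ and an orbit $O$ of simple roots outside $L$, the line bundle $E_L(\varpi_O)$ descends to $\PP^1$. We define the \emph{degree} $d=(d_O)$, $d_O\in\Z$, by
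\[
\deg E_L(\varpi_O)=-|\Gamma|\,d_O,
\]
and extend $\la\varpi_O,d\ra=d_O$ by linearity.

The stack $\M_L^d$ of twisted $L$-bundles of degree $d$ is smooth and connected. Indeed, a twisted $L/[L,L]$-bundle of degree $d$ amounts to a line bundle of degree $-d_O$ on $\Sigma/\Gamma_\alpha$ for one root $\alpha$ in each $O$, and these form an irreducible stack. The map from $\M_L^d$ to this stack is smooth. Its non-empty fibers are connected by Heinloth's theorem, since $[L,L]$ is simply connected.

\subsection{Reductions}
Let $h\in\ft^\Gamma$ be dominant, with integer eigenvalues on $\g$. It defines a grading $\g=\bigoplus\g_j$ and a $\Gamma$-stable parabolic $P$ with Levi subgroup $L$. A \emph{reduction} of a twisted bundle $E$ is a $\Gamma$-invariant section $f$ of $E/P$. In an adapted frame, $f(p_i)$ lies in a cell $B^{\kappa_i}w_iP/P$, where we take $w_i$ of minimal length in its coset.

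One can choose the adapted frame $e_i$ so that $f=e_i\dot w_iP$ near $p_i$. To see this, arrange it at $p_i$ using $B^{\kappa_i}$, and then use the $\kappa_i$-equivariant chart around $w_iP$ given by the opposite unipotent radical. The frames $e_i\dot w_i$ make the associated $L$-bundle $E_L$ a twisted bundle. If $d$ is its degree, we call $\tau=(P,d;w_1,\ldots,w_r)$ the \emph{type} of $f$.

The reduction filters $V$ by subbundles $V_{\ge j}$. The quotient $V_j=V_{\ge j}/V_{\ge j+1}$ consists of the invariant sections of $E_L(\g_j)$ with value in $\g_j\cap w_i^{-1}\mathfrak b$ at $p_i$. It depends only on $E_L$ and $\tau$.

\begin{lemma}\label{lem:degree}
For $j\neq0$ we have $\deg V_j+\deg V_{-j}=-r\dim\g_j$. For a maximal type, with the grading of the introduction, $\chi(V_{-j})=\chi_j(\tau)$ for $j\ge1$.
\end{lemma}
\begin{proof}
The sheaf of all invariant sections of $E_L(\g_{-j})$ has degree $\deg E_L(\g_{-j})/|\Gamma|$, less $t$ for each $i$ and each eigenvalue $e^{2\pi\sqrt{-1}\,t}$ of $\kappa_i$ on $\g_{-j}$, $0\le t<1$. Since $\kappa_i$ is real in a Chevalley basis, these $t$ add up to $\frac12(\dim\g_j-\dim\g_j^{\kappa_i})$. The flag at $p_i$ imposes $\dim(\g_j^{\kappa_i}\cap w_i^{-1}\n)$ further conditions. This gives the second claim. The first follows by adding the formulas for $j$ and $-j$, because the two numbers of flag conditions add up to $\dim\g_j^{\kappa_i}$.
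\end{proof}

The pairs $(E,f)$ of type $\tau$ form a stack $\M_\tau$. It is open and closed in the stack of torsors under a smooth group scheme, hence smooth, with infinitesimal automorphisms and deformations $H^0(V_{\ge0})$ and $H^1(V_{\ge0})$. We have morphisms
\[
\pi_\tau\colon\M_\tau\to\M,\qquad \gr\colon\M_\tau\to\M^d_L .
\]
The first is representable, separated and of finite type. The second is smooth, and has a section given by extension of structure group. We say that $\tau$ \emph{occurs} if $\pi_\tau$ is dominant.

\begin{lemma}\label{lem:general}
If $E$ is general, then $H^1(V/V_{\ge0})=0$ for every reduction of $E$. The reductions of a given type form a smooth scheme of dimension $\chi(V/V_{\ge0})$, which is non-empty exactly when the type occurs.
\end{lemma}
\begin{proof}
Apply generic smoothness to the countably many maps $\pi_\tau$. The cokernel of the differential $H^1(V_{\ge0})\to H^1(V)$ is $H^1(V/V_{\ge0})$, and the tangent space to the fiber is $H^0(V/V_{\ge0})$.
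\end{proof}

We let $N(\tau)=N_d(w_1,\ldots,w_r)$ be the number of reductions of type $\tau$ of a general $E$ if this number is finite, and $0$ otherwise. By the proof of Lemma \ref{lem:degree}, with $X=G/P$,
\begin{equation}\label{eq:dim}
\chi(V/V_{\ge0})=\la c_1(X),d\ra+\dim X-\sum_i\Big(\tfrac12\codim X^{\kappa_i}+\dim X^{\kappa_i}-\ell(w_i)\Big).
\end{equation}
Everything in this subsection also holds with $G$ replaced by a $\Gamma$-stable standard Levi subgroup. So far $r=2$ is allowed as well, but the next lemma needs $r\ge3$. Its proof is in the spirit of the proof in \cite{BD} that the stack of $G$-bundles is very good.

\begin{lemma}\label{lem:aut}
For general $E_L\in\M_L^d$, the identity component of $\on{Aut}(E_L)$ is that of $Z(L)^\Gamma$.
\end{lemma}
\begin{proof}
We work with $L$ in place of $G$. Consider a reduction of $E_L$ to a proper parabolic of $L$, and let $j>0$ be the top degree of the grading. Then $V_{-j}$ is a quotient of $V/V_{\ge0}$. So $H^1(V_{-j})=0$, and $V_{-j}$ has slope at least $-1$. By Lemma \ref{lem:degree}, $V_j$ has slope at most $1-r<-1$. Thus
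\begin{equation}\label{eq:top}
\deg V_j<\deg V_{-j}.
\end{equation}

Suppose $\phi\in H^0(V)$ is nilpotent and non-zero. The Jacobson--Morozov parabolic of its generic value extends to a section of a flag bundle on $\Sigma$. This section and the corresponding dominant $h$ are canonical, hence $\Gamma$-invariant. The map $(\ad\phi)^j\colon V_{-j}\to V_j$ is generically an isomorphism, contradicting \eqref{eq:top}.

The identity component of $\on{Aut}(E_L)$ is therefore a torus. A non-central one-parameter subgroup and its inverse would define two reductions, with the roles of $V_j$ and $V_{-j}$ exchanged. They cannot both satisfy \eqref{eq:top}.
\end{proof}

\section{Semistability}

We begin with the part of Theorem \ref{th:main} that does not involve bundles.

\begin{lemma}\label{lem:walls}
The polytope $\Delta$ has non-empty interior, and Theorem \ref{th:main}(c) holds.
\end{lemma}
\begin{proof}
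Suppose $x_1\cdots x_r=1$. The cokernel of the differential of $(k_i)\mapsto\prod k_ix_ik_i^{-1}$ at the identity is the Lie algebra of the common centralizer of the $x_i$ in $K$. If this centralizer is finite, the implicit function theorem shows that $\Delta$ contains a neighborhood in $\Alc$ of the corresponding point $\xi$.

We can choose $x_1,\ldots,x_{r-1}$ freely. Take $x_2$ with centralizer $\ft^{\kappa_2}$ in $\mathfrak k$, and let $H$ be the centralizer of $x_1$. A torus acting on a connected manifold with finite kernel has finite generic stabilizers. Applying this to $K/H$, we can conjugate $x_1$ so that $x_1,x_2$ have finite common centralizer, provided that $\ft^{\kappa_2}$ meets the largest ideal $\mathfrak i$ of $\mathfrak k$ contained in $\mathfrak h$ trivially. If $\xi_1$ is interior then $\mathfrak i=0$. Hence $\Delta$ has non-empty interior.

By cyclic symmetry, it remains to treat $\xi_1$ in the relative interior of a facet of $\Alc^{(\kappa_1)}$. If $r\ge4$, apply the preceding construction to $x_2,x_3$ instead. Let $r=3$. Since $\mathfrak h$ has semisimple rank one, $\mathfrak i$ is zero or a $\kappa_1$-stable simple factor $\mathfrak{su}(2)$. If it meets $\ft^{\kappa_2}$ non-trivially, it is also $\kappa_2$-stable, and so $K=\on{SU}(2)$. In that case $x_1$ is central and $\xi_2$ determines $\xi_3$, so this facet of $\Alc$ contains no facet of $\Delta$.
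\end{proof}

Let $\xi$ be a rational point in the interior of $\Alc$. We use the standard passage from weights to bundles on a ramified cover; compare \cite{MS,TW,BS}. Choose $n\ge4$ divisible by $|\Gamma|$, with all $n\xi_i\in\Lambda$. The group
\[
\Pi=\la c_1,\ldots,c_r\mid c_i^n=c_1\cdots c_r=1\ra
\]
acts on the upper half plane $\mathbb H$ with quotient $(\PP^1;z_1,\ldots,z_r)$. Choose a torsion-free normal subgroup $\Pi_0$ of finite index in $\Pi$, contained in the kernel of $\Pi\to\Gamma$. Put $\wt\Sigma=\mathbb H/\Pi_0$ and $\wt\Gamma=\Pi/\Pi_0$. Let $\wt p_i\in\wt\Sigma$ be the image of the fixed point of $c_i$. With $z=y^{m_i}$, a coordinate at $\wt p_i$ is $z^{1/n}$.

Given $E\in\M$, pull it back to $\wt\Sigma$ and modify it along the orbits of the $\wt p_i$, by declaring $e_iz^{-\xi_i}$ and its translates to be regular frames. Here $e_i$ is any adapted frame. The result is a $\wt\Gamma$-equivariant bundle $\wt E$, with $c_i$ acting on the fiber at $\wt p_i$ as $\exp(\xi_i)\kappa_i$. Since $\xi_i$ is interior, a twisted loop $g$ lies in the Iwahori subgroup exactly when $z^{\xi_i}gz^{-\xi_i}$ is regular. Thus $\wt E$ is well defined, and by reversing the construction we see that every equivariant bundle with these isotropy actions arises from some $E$.

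Reductions of $E$ correspond to invariant reductions of $\wt E$, since both are determined away from the $z_i$. From $e_iz^{-\xi_i}\dot w_i=e_i\dot w_iz^{-w_i^{-1}\xi_i}$ we obtain, for a reduction of maximal type $\tau$,
\begin{equation}\label{eq:pardeg}
\deg\wt E_L(\varpi_O)=|\wt\Gamma|\,\psi_\tau(\xi).
\end{equation}

We need two facts about a $G$-bundle $\wt E$ on a curve. Recall that it is semistable if and only if $\ad\wt E$ is, and that this is an open condition.
\begin{enumerate}
\item[(HN)] If $\wt E$ is not semistable, it has a canonical reduction to a proper parabolic $Q\supseteq B$. The subbundle $\ad\wt E_Q$ is the part of the Harder--Narasimhan filtration of $\ad\wt E$ with slopes $\ge0$. Non-trivial dominant characters of $Q$ give line bundles of positive degree. The irreducible subquotients of $\g/\mathfrak q$ give semistable bundles of negative degree. See \cite[Section 10]{AB}.
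\item[(YM)] Fix a metric on the curve and a smooth reduction of $\wt E$ to $K$. The Yang--Mills flow starting at the Chern connection has a unique solution, which converges in $W^{1,2}$. If $\wt E$ is semistable, the limit is flat. See \cite{Ra} and \cite[Theorems A and C]{Tr}.
\end{enumerate}

\begin{proposition}\label{prop:all}
A point $\xi\in\Alc$ lies in $\Delta$ if and only if $\psi_\tau(\xi)\le0$ for every maximal type $\tau$ that occurs.
\end{proposition}
\begin{proof}
First let $\xi$ be rational and interior. A solution of $x_1\cdots x_r=1$ defines a homomorphism $\Pi\to K\rtimes\Gamma$. It gives an equivariant flat unitary bundle on $\wt\Sigma$, which is semistable and of the form $\wt E$. By openness, $\wt E$ is semistable for general $E$. The inequalities follow from \eqref{eq:pardeg}.

Conversely, assume the inequalities and let $E$ be general. If $\wt E$ were not semistable, its canonical reduction would be invariant and $Q$ would be $\Gamma$-stable. Any maximal $\Gamma$-stable $P\supseteq Q$ would then give a violated inequality. So $\wt E$ is semistable.

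Choose the metric and the reduction to $K$ in (YM) invariant under $\wt\Gamma$. For the reduction, this is done by taking centers of mass in $G/K$. By uniqueness the flow is invariant, and so is its flat limit, which is smooth in a suitable gauge. Its holonomy is a homomorphism $\Pi\to K\rtimes\Gamma$. The image of $c_i$ is the isotropy action at $\wt p_i$, so it is conjugate to $\exp(\xi_i)\kappa_i$ under $G$, and hence under $K$ by the polar decomposition. Thus $\xi\in\Delta$.

Finally, since $d\in\Z$, only finitely many of the hyperplanes $\psi_\tau=0$ meet $\Alc$. So the inequalities define a polytope in $\Alc$. By \cite[Theorem 1.1]{M} and Lemma \ref{lem:walls}, $\Delta$ is a polytope with non-empty interior. The two polytopes have the same rational points in the interior of $\Alc$, and therefore coincide.
\end{proof}

\section{The facets}

\subsection{From facets to types}
Distinct maximal types define distinct half-spaces. Indeed, the ray through $w_1\varpi_O$ determines $O$, and then $\psi_\tau$ determines $d$ and the cosets $w_i$.

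\begin{proposition}\label{prop:necessary}
Every facet of $\Delta$ meeting the interior of $\Alc$ is given by $\psi_\tau=0$, for a maximal type $\tau$ satisfying \eqref{eq:cond}.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:all}, the facet is given by some occurring type $\tau=(P,d;w_1,\ldots,w_r)$. Choose a rational interior point $\xi$ of $\Alc$, just outside a generic point of the facet. Then $\tau$ is the only occurring maximal type with $\psi_\tau(\xi)>0$.

Let $E$ be general, and let $Q$ be the parabolic of the canonical reduction of $\wt E$. Each maximal $\Gamma$-stable parabolic containing $Q$ yields a violated inequality. Hence $Q=P$, and the canonical reduction has type $\tau$.

Any reduction of type $\tau$ defines a subbundle of $\ad\wt E$ with the same rank and degree as $\ad\wt E_Q$, by \eqref{eq:pardeg}. A term of the Harder--Narasimhan filtration is the only subbundle with its rank and degree. So $N(\tau)=1$, and Lemma \ref{lem:general} gives $\sum_{j\ge1}\chi_j(\tau)=0$.

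A section of $V_{-j}$ pulls back to a regular section of $\wt E_L(\g_{-j})$, which vanishes for $j\ge1$ by (HN). Thus every $\chi_j(\tau)$ is non-positive, and so all are zero.
\end{proof}

\subsection{Line bundles}
Let $\mathcal D$ be the line bundle on $\M$ with fiber $\det R\Gamma(\Sigma,\ad E)^{-1}$. For a character $\mu$ of $T^{\kappa_i}$, let $\Li_{i,\mu}$ have fiber $F_i\times_{B^{\kappa_i}}\C_{-\mu}$. For $k\in\Q$ and rational $\lambda_i\in\ft^{\kappa_i}$, put
\[
\Li(k,\lambda)=\mathcal D^{k/|\Gamma|}\otimes\bigotimes_i\Li_{i,(\lambda_i,\cdot)}\in\on{Pic}(\M)_\Q .
\]

Consider a reduction of any type $\tau$, defined by a dominant $h\in\Lambda^\Gamma$. Conjugating its transition functions by $\epsilon^h$ gives a $\C^*$-equivariant family $E_\epsilon$, $\epsilon\in\C$, with $E_1=E$ and $E_0=E_L\times_LG$. The weight of $\C^*$ on the fiber of $\Li(k,\lambda)$ at $E_0$ is
\begin{equation}\label{eq:weight}
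k\,\la(h,\cdot),d\ra-\sum_i(w_ih,\lambda_i).
\end{equation}
Indeed, the weight on $\Li_{i,\mu}$ is $-\la\mu,w_ih\ra$. By Riemann--Roch, the weight on $\mathcal D$ is
\[
-\sum_jj\,\chi(E_L(\g_j))=-\sum_jj\deg E_L(\g_j)=|\Gamma|\,\la(h,\cdot),d\ra .
\]
(See \cite{H2} for calculations of this kind.) If $\tau$ is maximal, then $(h,\cdot)$ is a positive multiple of $\varpi_O$. The weight is then a negative multiple of the homogenization
\[
\psi_\tau(k,\lambda)=\textstyle\sum_i\la w_i\varpi_O,\lambda_i\ra-kd.
\]

\begin{lemma}\label{lem:effective}
The map $(k,\lambda)\mapsto\Li(k,\lambda)$ is an isomorphism onto $\on{Pic}(\M)_\Q$. If a line bundle has a non-zero section, its class is zero or a positive multiple of $\Li(1,\xi)$ with $\xi\in\Delta$.
\end{lemma}
\begin{proof}
Let $a=\alpha+t$ be a simple affine root for $\kappa_i$, and $I_a\supset I$ the corresponding minimal parahoric subgroup. Replacing $I$ by $I_a$ at $p_i$ fibers $\M$ by projective lines $I_a/I$ over a connected stack. We compute the degree of $\Li(k,\lambda)$ on the line through the trivial bundle with its standard flags.

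Let $h\in\Lambda^\Gamma$ be regular and dominant. It acts on this line with two fixed points. The first is the trivial bundle. There the tangent weight is $-\la\alpha,h\ra$, and \eqref{eq:weight} applies with $P=B$, $d=0$ and all $w_l=1$. The second is obtained by multiplying the frame at $p_i$ by a lift of the reflection in $a$. This lift has the form $y^{m_it\alpha^\vee}t_0\dot s_\alpha$ with $t_0\in T$. So at the second point $w_i=s_\alpha$, and $\la\mu,d\ra=t\la\mu,\alpha^\vee\ra$ for invariant $\mu$. The weight \eqref{eq:weight} there exceeds the weight at the first point by $(h,\alpha^\vee)(kt+\la\alpha,\lambda_i\ra)$. Dividing by $\la\alpha,h\ra$, we find that the degree is
\begin{equation}\label{eq:hecke}
\tfrac12(\alpha^\vee,\alpha^\vee)\,\big(\la\alpha,\lambda_i\ra+kt\big).
\end{equation}
These numbers vanish for all $i$ and $a$ only if $(k,\lambda)=0$. With \eqref{eq:pic}, this proves the first claim.

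A non-zero section restricts non-trivially to a general line in each of these families. So the numbers \eqref{eq:hecke} are non-negative. This means that $(k,\lambda)=0$, or $k>0$ and $\xi=\lambda/k\in\Alc$. Let $\tau$ be an occurring maximal type, and choose a general $E$ at which the section does not vanish. The section pulls back to a non-zero invariant section on the family $E_\epsilon$. Its order of vanishing at $\epsilon=0$ is the weight \eqref{eq:weight}. Hence $\psi_\tau(k,\lambda)\le0$, and Proposition \ref{prop:all} applies.
\end{proof}

\subsection{From types to facets}

\begin{proposition}\label{prop:sufficient}
If a maximal type $\tau$ satisfies \eqref{eq:cond}, then $\Delta\cap\psi_\tau^{-1}(0)$ is a facet of $\Delta$.
\end{proposition}
\begin{proof}
The type occurs, so $\psi_\tau\le0$ on $\Delta$. We must show that $\Delta\cap\psi_\tau^{-1}(0)$ spans the hyperplane.

For a general $E$ with its reduction of type $\tau$, the bundle $V/V_{\ge0}$ has no cohomology. Its subbundle $V_{-1}$ has no sections and has Euler characteristic zero, so it has no cohomology either. Passing to the quotient and repeating, we get the same for all $V_{-j}$, $j\ge1$. Hence the open substack $U_L\subseteq\M_L^d$ on which all these bundles have no cohomology is non-empty. Put $U=\gr^{-1}(U_L)$.

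The map $\pi_\tau\colon U\to\M$ is \'etale and separated. The complement of the diagonal in $U\times_\M U$ therefore has open image in $\M$. This image contains no general point, since $N(\tau)=1$, and so it is empty. Thus $U$ is an open substack of $\M$. Note that it contains $E_L\times_LG$ for every $E_L\in U_L$.

Let $\Li$ be any line bundle on $\M$ whose class satisfies $\psi_\tau(k,\lambda)=0$, and let $\Li_L$ be its pullback to $\M_L^d$. The one-parameter subgroup $h$ acts trivially on the fibers of $\Li_L$. By Lemma \ref{lem:aut}, its image has finite index in the automorphism group of a general $E_L$. Shrink $U_L$, and with it $U$, so that this holds everywhere on $U_L$, and so that $U_L$ is a gerbe over a variety. This is possible by generic flatness of the inertia stack. Then a power $\Li_L^p$ descends to that variety. After shrinking again, $\Li_L^p$ is trivial on $U_L$.

Since the weight of $\Li$ at $E_0$ is zero, the invariant sections over the family $E_\epsilon$ identify the fibers of $\Li$ at $E_1$ and $E_0$. This works over any base, and gives $\pi_\tau^*\Li\cong\gr^*\Li_L$. Hence $\Li^p$ is trivial on $U$.

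As $\M$ is smooth, it follows that $\Li^p=\mathcal O(D_+-D_-)$ for effective divisors $D_\pm$ on $\M$ that are disjoint from $U$. The bundles $\mathcal O(D_\pm)$ are trivial on $U$, so their weights at $E_L\times_LG$ vanish. By Lemma \ref{lem:effective}, their classes lie in the cone over $\Delta\cap\psi_\tau^{-1}(0)$. Since $\Li$ was arbitrary, this cone spans the hyperplane $\psi_\tau(k,\lambda)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The function $\psi_\tau$ depends on every $\xi_i$, so its zero set contains no facet of $\Alc$. Propositions \ref{prop:necessary} and \ref{prop:sufficient} therefore give (b). Lemma \ref{lem:walls} gives (c) and shows that $\Delta$ has full dimension. Hence $\Delta$ is cut out by its facets, which proves (a).
\end{proof}

\section{Quantum Schubert calculus}

In this section $P\supseteq B$ is any $\Gamma$-stable parabolic and $X=G/P$. We allow $\Gamma$ to be larger than the group $\Gamma_0$ generated by the $\kappa_i$, so that $\Sigma$ may be disconnected. Invariant objects are determined on one component, and $N_d$ is the sum of the numbers for $\Gamma_0$ over the degrees that add up to $d$ along $\Gamma$-orbits. Only degrees with all $d_O\ge0$ contribute, because the trivial bundle, and hence a general one, is semistable on each component of $\Sigma$.

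\subsection{Factorization}
The following is a form of the splitting axiom of orbifold Gromov--Witten theory \cite{CR,JKK}. We prove it directly for our enumerative numbers.

\begin{proposition}\label{prop:factor}
The numbers $N_d(w_1,\ldots,w_r)$ do not depend on the points $z_i$ or the generators $c_i$. For $2\le s\le r-2$ and $\kappa=\kappa_1\cdots\kappa_s$,
\[
N_d(w_1,\ldots,w_r)=\sum_{\substack{d'+d''=d\\ u\in W^\kappa/W_P^\kappa}}N_{d'}(w_1,\ldots,w_s,w_0u)\,N_{d''}(u,w_{s+1},\ldots,w_r),
\]
where the entries $w_0u$ and $u$ have monodromy $\kappa^{-1}$ and $\kappa$.
\end{proposition}
\begin{proof}
Let $E$ be general, and forget its flags. The space of invariant sections of $E/P$ of degree $d$ lies in a proper stack $S_d(E)$ of equivariant stable maps $f\colon C\to E/P$ \cite{AV}. Here $C$ is a pointed admissible $\Gamma$-cover, consisting of $\Sigma$ and of trees of rational curves mapping to fibers of $E/P$. There are evaluation maps from $S_d(E)$ to $(E_{p_i}/P)^{\kappa_i}\cong X^{\kappa_i}$.

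Let $\mathcal T$ be the vertical tangent bundle of $E/P$. The invariant part of $H^1(\Sigma,f^*\mathcal T)$ vanishes, being a quotient of the group $H^1(V/V_{\ge0})$ of Lemma \ref{lem:general}. On the trees, $f^*\mathcal T$ is globally generated. Hence $H^1(C,f^*\mathcal T)^\Gamma=0$. So $f$ extends along every equivariant deformation of $C\to\Sigma$, including those that smooth the nodes. Thus $S_d(E)$ is smooth, and the maps without trees are dense in it.

Now degenerate $\PP^1$ so that a node separates $z_1,\ldots,z_s$ from the other points. The cover degenerates to $\Sigma_0=\Sigma'\cup\Sigma''$, glued along one orbit of nodes with stabilizer $\la\kappa\ra$. Take general twisted bundles $E',E''$ on the two pieces, and glue them to a bundle $E_0$ by a general equivariant isomorphism at the node. Consider the pairs in $S_{d'}(E')\times S_{d''}(E'')$ that agree at the node and meet the closed Schubert varieties given by the flags and the $w_i$.

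We may assume that \eqref{eq:dim} is zero, since otherwise both sides of the formula vanish. Apply Kleiman's transversality theorem to the homogeneous spaces $X^\kappa$ and $X^{\kappa_i}$. It shows that these pairs are finite in number, are cut out transversally, have no trees, and meet the open cells. The diagonal of $X^\kappa$ has class $\sum_u[w_0u]\otimes[u]$, so their number is the right hand side of the formula.

Deformations of an equivariant bundle on a nodal curve are unobstructed. So $E_0$ with its flags lies in a versal family whose base is smooth over the base of the degeneration. By transversality, each solution on $\Sigma_0$ deforms uniquely to the nearby fibers. Conversely, by properness, any sequence of solutions on fibers approaching $E_0$ has a subsequence converging to a stable map. Cutting the limit at a node between $\Sigma'$ and $\Sigma''$ gives one of the pairs above. So the number of solutions is constant near $E_0$. By openness of versality, the nearby fibers include general bundles on each nearby smooth curve. This proves the formula for those curves.

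The same argument with $\Sigma_0$ smooth shows that $N_d$ is locally constant in the $z_i$. The configurations with a chosen system of generators form a connected space, the Teichm\"uller space. This proves the first claim, and with it the formula in general.
\end{proof}

By changing generators, we see that $N_d$ is invariant under cyclic permutations. It is also invariant under exchanging two adjacent entries if one of them has trivial monodromy.

Put $H_\kappa=H^*(X^\kappa,\Q)[q]$, with one variable $q_O$ for each orbit $O$ outside $L$. Define $\star\colon H_\kappa\times H_{\kappa'}\to H_{\kappa\kappa'}$ by
\begin{equation}\label{eq:star}
[u]\star[v]=\sum_{w,d}N_d(u,v,w_0w)\,q^d\,[w].
\end{equation}
Proposition \ref{prop:factor} for $r=4$, with cyclic symmetry, shows that $\star$ is associative. Induction on $r$ gives
\begin{equation}\label{eq:product}
[w_1]\star\cdots\star[w_{r-1}]=\sum_{w,d}N_d(w_1,\ldots,w_{r-1},w_0w)\,q^d\,[w].
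\end{equation}
The subring $H_1$ is central. It is the small quantum cohomology ring of $X$, with the quantum parameters identified along $\Gamma$-orbits.

\subsection{The modules $H_\kappa$}
To compute the action of $H_1$ on $H_\kappa$ we may take $\Gamma=\la\kappa\ra$, of order $m$. For the monodromies $(\kappa,\kappa^{-1})$ we have $\Sigma=\PP^1$, with coordinate $y$ and marked points $0,\infty$. The trivial bundle with opposite flags has $H^1(V)=0$. It is therefore an open point of the two-pointed stack $\M$.

Let $R_P(u,v,d)$ be its space of reductions of type $(P,d;u,w_0v)$. These are the equivariant maps $f\colon\PP^1\to X$ of degree $d$ with $f(0)\in B^\kappa uP/P$ and $f(\infty)\in B_-^\kappa vP/P$. By Lemma \ref{lem:general} and \eqref{eq:dim}, this space is smooth of dimension
\begin{equation}\label{eq:dimR}
\la c_1(X),d\ra+\ell(u)-\ell(v).
\end{equation}
Let $\on{ev}(f)=f(1)$. By Kleiman's theorem, for $\eta\in H^*(X)$ the coefficient of $q^d[v]$ in $\eta\star[u]$ is the value of $\eta$ on the cycle $\on{ev}_*[R_P(u,v,d)]$, formed with the closure of the image. In particular, $\eta$ acts modulo $q$ as the cup product with $\eta|_{X^\kappa}$.

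Suppose first that $P=B$, so that degrees can be viewed as vectors in $\ft^\kappa$. For a weight $\mu$, let $D_\mu=c_1(G\times_B\C_{-\mu})$. Let $\rho$ be the half-sum of the positive roots of $G$. For $\kappa=1$ the next result is Peterson's quantum Chevalley formula, proved by Fulton--Woodward \cite{FW}.

\begin{proposition}\label{prop:chevalley}
For $X=G/B$ and $u\in W^\kappa$,
\[
D_\mu\star[u]=\sum\la\mu,\beta^\vee\ra\,q^{t\beta^\vee}\,[us_\beta].
\]
The sum is over the affine roots $-\beta+t$ of $\kappa$ with $\beta>0$, $t\ge0$ and $\ell(us_\beta)=\ell(u)-1+2t\la\rho,\beta^\vee\ra$.
\end{proposition}
\begin{proof}
Only the spaces $R=R_B(u,v,d)$ of dimension one contribute. Near $y=0$, any $f\in R$ can be written uniquely as
\[
f(y)=\dot u\exp\Big(\sum_a\epsilon_a\,y^{mt}Z_a\Big)B,\qquad \epsilon_a\in\C,
\]
summed over the affine roots $a=-\beta+t$ with $\beta>0$ and $t\ge0$. The torus $T^\kappa\times\C^*$ acts on $R$ by translation and by rescaling $y$. Its weights on the $\epsilon_a$ are pairwise non-proportional. Since its orbits have dimension at most one, at most one $\epsilon_a$ is non-zero. If all vanish, then $v=u$ and $d=0$, so that $\dim R=0$.

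Thus $R$ is a union of families $\dot u\exp(\epsilon y^{mt}Z_a)B$, $\epsilon\in\C^*$. A computation in $\on{SL}_2$ shows that such a family has $v=us_\beta$ and $d=t\beta^\vee$, so \eqref{eq:dimR} gives the condition on lengths. Conversely, each $a$ satisfying this condition gives a family in $R_B(u,us_\beta,t\beta^\vee)$. (For $t=0$ this requires $u\beta<0$, which the condition implies.) Evaluation at $1$ maps the family birationally onto a rational curve on which $D_\mu$ has degree $\la\mu,\beta^\vee\ra$.
\end{proof}

The ring $H^*(G/B,\Q)$ is generated by the $D_\mu$. So the case $\kappa=1$ expresses each Schubert class of $G/B$ as a $\star$-polynomial in the $D_\mu$ and $q$, by induction on the codimension. The proposition then determines its action on $H_\kappa$.

For general $P$ we have an analog of the Peterson--Woodward comparison formula \cite{W}. Let $p\colon G/B\to G/P$ be the projection. An \emph{affine root of $L$} is an affine root $a$ with $Z_a\in\mathfrak l$.

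\begin{proposition}\label{prop:comparison}
Any data $(\bar u,\bar v,\bar d)$ for $G/P$ have a lift $(u,v,d)$ to $G/B$ such that no affine root of $L$ separates the alcoves $u^{-1}\Alc^{(\kappa)}$ and $v^{-1}\Alc^{(\kappa)}+d$. For such a lift and $\eta\in H^*(G/P)$, the coefficient of $q^{\bar d}[\bar v]$ in $\eta\star[\bar u]$ equals the coefficient of $q^d[v]$ in $p^*\eta\star[u]$.
\end{proposition}
\begin{proof}
Start with any lift. Reflecting the second alcove in an affine root $\alpha+t$ of $L$ replaces $(v,d)$ by $(vs_\alpha,s_\alpha d-t\alpha^\vee)$, which is another lift. The group generated by these reflections is transitive on the alcoves of $L$. This proves existence.

A lift of $f\in R_P(\bar u,\bar v,\bar d)$ to $R_B(u,v,d)$ is a reduction of $E_L$ to $B\cap L$, of a fixed type $\sigma$. We claim that the stack of such reductions maps to $\M_L^{\bar d}$ by an open immersion.

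The associated twisted $T$-bundle has clutching function $y^{md}$, up to a constant. In its frame at $0$, consider the root vector $y^{mt}Z_a$ for an affine root $a$ of $L$. It is a section of $V_0$ near $0$ if and only if $a\ge0$ on $u^{-1}\Alc^{(\kappa)}$. It is a section near $\infty$ if and only if $a\le0$ on $v^{-1}\Alc^{(\kappa)}+d$. By assumption, exactly one of these conditions holds. The \v Cech complex shows that, for the split bundle, the summands of $V_0$ of non-zero $T^\kappa$-weight have no cohomology.

It follows that the map to $\M_L^{\bar d}$ is \'etale, and that every reduction of type $\sigma$ comes from a $T$-bundle. On the resulting $L$-bundle, every reduction of type $\sigma$ is isolated, and hence fixed by the automorphisms $T^\kappa$. It is therefore one of the constant sections indexed by $W_P^\kappa$, and its position at $0$ determines it. This proves the claim.

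The stack $\M_L^{\bar d}$ is irreducible, and the map $R_P(\bar u,\bar v,\bar d)\to\M_L^{\bar d}$ is smooth. So $R_B(u,v,d)$ is open and dense in $R_P(\bar u,\bar v,\bar d)$. The projection formula completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:calculus}]
The first assertion is \eqref{eq:product}. Propositions \ref{prop:chevalley} and \ref{prop:comparison} determine the action of $H_1$ on every $H_\kappa$. By \eqref{eq:star} and cyclic symmetry, they also determine the products $H_\kappa\times H_{\kappa^{-1}}\to H_1$. If $|\Gamma|\le2$, there are no other products.

For simple $K$, the only remaining case is $K=\on{Spin}(8)$ with $|\Gamma|=3$ or $6$. Enlarging $\Gamma$ to $S_3$ does not change its orbits on the simple roots, so let $\Gamma=S_3$. Write $1_\kappa\in H_\kappa$ for the fundamental class. For distinct transpositions $\sigma,\sigma'$ we claim that
\begin{equation}\label{eq:triality}
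1_\sigma\star1_{\sigma'}=1_{\sigma\sigma'}.
\end{equation}
As a representation of $S_3$, the Lie algebra $\g$ consists of $14$ trivial and $7$ two-dimensional irreducible summands. Hence $X^{\sigma\sigma'}=X^\Gamma$ and $\codim X^{\sigma\sigma'}=2\codim X^\sigma$. If $w_1,w_2$ label the open cells, \eqref{eq:dim} becomes $\la c_1(X),d\ra+\ell(w_3)$. This vanishes only for $d=0$, $w_3=1$. The cover with ramification $(2,2,3)$ is rational, so the general bundle is trivial. We are thus counting constant maps to a given point of $X^\Gamma$, which proves \eqref{eq:triality}.

The simple roots of a proper $\Gamma$-stable Levi subgroup are mutually orthogonal. By Borel's presentation, $H^*(X^\kappa,\Q)$ is generated by characters of $L$ and squares of these roots, so it is a quotient of $H^*(X,\Q)$. Induction on the degree gives $H_\kappa=H_1\star1_\kappa$. It remains to find the products $1_\kappa\star1_{\kappa'}$. Given a transposition $\sigma$, each $3$-cycle can be written as $\sigma\sigma'$, and
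\[
1_\sigma\star1_{\sigma\sigma'}=(1_\sigma\star1_\sigma)\star1_{\sigma'}
\]
is known. So left multiplication by each $1_\sigma$ is known. By \eqref{eq:triality}, so is left multiplication by $1_{\sigma\sigma'}$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The group $\on{SU}(3)$}
Take the automorphisms $(\kappa,\kappa,1)$ with $\kappa\ne1$. Let $\alpha_1,\alpha_2$ be the simple roots and $\theta$ their sum. Put $s_i=\la\theta,\xi_i\ra\in[0,\frac12]$ for $i=1,2$. The only parabolic is $B$, with $\varpi_O=\theta$, and $X^\kappa$ is a conic. For the two Schubert divisors $D_1,D_2$, Proposition \ref{prop:chevalley} gives
\[
D_i\star1_\kappa=2[\mathrm{pt}],\qquad D_i\star[\mathrm{pt}]=q\,1_\kappa .
\]
The Schubert classes of codimension two are $D_i\star D_i-q$, and act as $q$. The point class of $X$ is $D_1\star(D_2\star D_2-q)$, and acts as $qD_1$.

The condition $\chi_2=0$ requires $d=0$ if $[w_3]$ has codimension $0$ or $1$, and $d=1$ otherwise. The non-zero counts are then $1,2,1,2$ in codimensions $0,1,2,3$. So the facets meeting the interior of $\Alc$ are given by
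\[
|s_1-s_2|\le\la\theta,\xi_3\ra,\qquad |s_1-s_2|\le1-\la\alpha_i,\xi_3\ra\quad(i=1,2).
\]
This agrees with \cite[Section 5]{M}.

\subsection{Triality}
Let $K=\on{Spin}(8)$ and let $\kappa$ have order $3$. Let $a$ and $b$ be the restrictions to $\ft^\kappa$ of an outer simple root and the central simple root. These are the simple roots of $G_2$, with highest root $\theta=3a+2b$. The alcove is given by $a,b\ge0$ and $2a+b\le\frac13$. For the automorphisms $(\kappa,\kappa,\kappa)$, the curve $\Sigma$ is elliptic.

\begin{proposition}
The product $\Co^{(\kappa)}_{\xi_1}\Co^{(\kappa)}_{\xi_2}\Co^{(\kappa)}_{\xi_3}$ contains $1$ if and only if
\[
b(\xi_i)\le\theta(\xi_j)+\theta(\xi_k)\qquad\text{for }\{i,j,k\}=\{1,2,3\}.
\]
\end{proposition}
\begin{proof}
If $O$ consists of the outer roots, then $\varpi_O=3(2a+b)$. The condition $\chi_2=0$ says that $d$ is the number of $i$ with $w_i\varpi_O>0$. On the alcove, $w_i\varpi_O$ is at most $1$ for these $i$ and at most $0$ for the others. So $\psi_\tau\le0$ on all of $\Alc$, and $\tau$ gives no facet.

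If $O$ is the central root, then $\varpi_O=\theta$. The numbers $e_j(w)=\dim(\g_j^\kappa\cap w^{-1}\n)$ are as follows.
\[
\begin{array}{c|cccccc}
w\theta&-\theta&-(3a+b)&-b&b&3a+b&\theta\\ \hline
e_1&0&1&2&2&3&4\\
e_2&0&0&0&1&1&1
\end{array}
\]
The conditions $\chi_1=\chi_2=0$ read $\sum e_1(w_i)=4d+2$ and $\sum e_2(w_i)=d+1$. Checking the vertices, we see that $w\theta\le e_1(w)/6$ on the alcove. So $\psi_\tau\le(1-d)/3$ on $\Alc$, and only $d=0$ can give a facet. Then $(w_1\theta,w_2\theta,w_3\theta)$ is a permutation of $(b,-\theta,-\theta)$.

By cyclic symmetry, it remains to show that $\Delta\ne\Alc$. If $\xi_2=\xi_3=0$, the centralizer of $x_1$ contains the intersection of two conjugates of $G_2$. This is a stabilizer for the action of $G_2$ on $\on{Spin}(8)/G_2=S^7\times S^7$, so it contains a copy of $\on{SU}(2)$. Hence $\xi_1$ is not interior.
\end{proof}

\subsection{Covers of positive genus}

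\begin{lemma}\label{lem:genus}
Suppose that, for an orbit $O$, the space $\g_1$ is a direct sum of $L$-submodules permuted transitively by $\Gamma$, with stabilizer $\Gamma'$. If $\Sigma/\Gamma'$ has positive genus, then $O$ contributes no facet.
\end{lemma}
\begin{proof}
Suppose $\tau$ satisfies \eqref{eq:cond}. The bundle $V_{-1}$ is the direct image of a bundle on $\Sigma/\Gamma'$ with Euler characteristic zero, and hence of non-negative degree. For rational interior $\xi$, its pullback to $\wt\Sigma$ is a subsheaf of full rank in the corresponding summand of $\wt E_L(\g_{-1})$. All the summands have the same degree, so $\deg\wt E_L(\g_{-1})\ge0$. By \eqref{eq:pardeg}, $\psi_\tau\le0$ on all of $\Alc$. This contradicts Theorem \ref{th:main}(b).
\end{proof}

For $K=\on{SU}(2n+1)$ with at least four non-trivial $\kappa_i$, the lemma applies to every orbit, with $\Gamma'=1$. Thus $\Delta=\Alc$. In particular, the product of any four non-trivially twisted conjugacy classes of $\on{SU}(2n+1)$ is the whole group.

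\begin{remark}\label{rem:nonsimple}
Suppose $K$ is not simple, and let $\Gamma'$ be the stabilizer of a simple factor $K'$. If $\Sigma/\Gamma'$ has positive genus, then $\Delta=\Alc$ by Lemma \ref{lem:genus}. If it is rational, then twisted bundles and their reductions are the same as those for $K'$ on $\Sigma/\Gamma'$, marked at the points above the $z_i$ (see Section \ref{subsec:stack}). The numbers $N(\tau)$ are then given by Theorem \ref{th:calculus} for the simple group $K'$.
\end{remark}

\end{document}
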